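\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\sm}{\setminus}
\numberwithin{equation}{section}

\begin{document}
\title{Neutral coatings of a prescribed core in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a given core in $\R^d$, $d\ge3$, can be made neutral to prescribed uniform fields by one homogeneous isotropic coating. We prove that every Lipschitz core having the symmetry of the fields has such a coating, whatever its conductivity, if the contrast between shell and matrix is small and of the right sign. For a single field, one mirror plane suffices. For smooth connected perfect conductors, and for a large class of other cores, we obtain existence and uniqueness of the symmetric coating for every admissible contrast. For such perfect conductors and two or more fields the symmetry is also necessary. In particular, in three dimensions they can be made neutral to two independent fields if and only if they are solids of revolution.
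\end{abstract}

\section{Introduction}

This paper is about hiding an object of given shape from uniform fields by a single layer of homogeneous isotropic material. Throughout, $d\ge3$. A \emph{core} is a nonempty bounded open set $D\subset\R^d$ with Lipschitz boundary such that $\R^d\sm\ol D$ is connected. A \emph{coating} of $D$ is a bounded open set $\Omega\supset\ol D$. Coatings which differ by a null set are identified. The conductivity is
\begin{equation}
\sigma=\sigma_c\chi_D+\sigma_s\chi_{\Omega\sm D}+\sigma_m\chi_{\R^d\sm\Omega},
\end{equation}
where $\sigma_s,\sigma_m\in(0,\infty)$, $\sigma_c\in[0,\infty]$ and $\sigma_c\ne\sigma_s$. The values $0$ and $\infty$ stand for an insulator and a perfect conductor. Given $a\in\R^d$, let $u$ be the weak solution of
\begin{equation}\label{cp}
\nabla\cdot\sigma\nabla u=0\quad\mbox{in }\R^d,\qquad u(x)-a\cdot x\to0\quad\mbox{as }|x|\to\infty .
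\end{equation}
The coating is \emph{neutral} to $a$ if $u=a\cdot x$ almost everywhere outside $\Omega$. For $a\neq0$ this requires $\sigma_m$ to lie strictly between $\sigma_s$ and $\sigma_c$, by the arithmetic and harmonic mean bounds (see \cite{milton} or \cite[Section 4]{JKL}). We call such values of $\sigma_m$ \emph{admissible}.

The classical neutral inclusions are the concentric balls of Hashin and Shtrikman \cite{HS} and confocal ellipsoids. Their role in the theory of composites is described in \cite{milton}. Neutrality to \emph{all} uniform fields is very rigid: in an isotropic matrix it occurs only for concentric balls. This is due to Milton and Serkov \cite{MS} and Kang and Lee \cite{KL} in the plane, and to Kang, Lee and Sakaguchi \cite{KLS} in three dimensions when $\sigma_c>\sigma_s$. Ji, Kang and Lee \cite{JKL} recently treated all dimensions, including anisotropic matrices. To coat a core of another shape, one must therefore ask for less or use more materials. Weak neutrality, where only the dipole is cancelled, is surveyed in \cite{JKLS}. Multilayer coatings of planar cores are studied in \cite{multi}.

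Here we keep one layer and exact neutrality, and reduce the number of fields. In the plane, Milton and Serkov \cite{MS} found a large family of inclusions neutral to one field when $\sigma_c$ is $0$ or $\infty$. Jarczyk and Mityushev \cite{JM} considered finite $\sigma_c$ and the coating of a prescribed smooth core. Both works rest on conformal mappings, as do the cylindrical examples of Lim and Milton \cite{LM}. In higher dimensions, obstacle problems have been used to produce special inclusions \cite{liu,LJL}, but there the inclusion is an output of the construction. To our knowledge the following problem has remained open for $d\ge3$: \emph{given a core, find a coating neutral to one field, or to $k<d$ fields.}

Fix $1\le k\le d$ and write $x=(y,z)\in\R^k\times\R^{d-k}$. A coating is \emph{$k$-neutral} if it is neutral to the basis vectors $e_1,\dots,e_k$. A set or a function is \emph{$k$-symmetric} if it is invariant under $(y,z)\mapsto(Ry,z)$ for all $R\in O(k)$. In $\R^3$, a $1$-symmetric set has the mirror plane $\{x_1=0\}$, and a $2$-symmetric set is a solid of revolution about the $x_3$-axis. Our first result needs nothing beyond this symmetry.

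\begin{theorem}\label{thm1}
Let $D$ be a $k$-symmetric core, and fix $\sigma_c$ and $\sigma_s$. If $\sigma_m$ is admissible and sufficiently close to $\sigma_s$, then $D$ has a $k$-neutral coating which is $k$-symmetric and star-shaped and has real analytic boundary.
\end{theorem}

Under further assumptions on the core, all admissible conductivities are covered.

\begin{theorem}\label{thm2}
Suppose that the core satisfies one of the following conditions:
\begin{itemize}
\item[{\rm(a)}] $\sigma_c<\infty$ and $D=\{|y|^2<g(z)\}$, where $g$ is smooth and $\nabla g\ne0$ on $\{g=0\}$;
\item[{\rm(b)}] $\sigma_c=\infty$, and $D$ is connected, $k$-symmetric and has smooth boundary.
\end{itemize}
Then for every admissible $\sigma_m$ there is exactly one $k$-symmetric $k$-neutral coating of $D$. Its boundary is real analytic away from $\{y=0\}$.
\end{theorem}

For perfect conductors and at least two fields, the answer is complete.

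\begin{theorem}\label{thm3}
Let $k\ge2$, $\sigma_c=\infty$ and $\sigma_m>\sigma_s$. A connected core with smooth boundary has a $k$-neutral coating if and only if one of its translates is $k$-symmetric. In that case the coating is unique.
\end{theorem}

We do not claim that symmetry is necessary when $k=1$ or $\sigma_c<\infty$. We do show that Theorem \ref{thm1} fails if it is simply dropped, even for one field of freely chosen direction.

The existence proofs rest on the observation that, on one side of the mirror plane, neutrality is the free boundary problem of seepage through a porous dam. We borrow from that theory the transformation of Baiocchi \cite{baiocchi}, the penalization of Brezis, Kinderlehrer and Stampacchia \cite{BKS} and the regularity argument of Alt \cite{alt}. The uniqueness proof is in the spirit of \cite{CC}. Necessity in Theorem \ref{thm3} adapts two devices of \cite{KLS}: the potentials form a curl-free field outside the core, and angular derivatives commute with the Laplacian.

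The free boundary problem is set up in section \ref{sec:fb} and solved, given a subsolution, in section \ref{sec:ex}. The three theorems are proved in sections \ref{sec:1}--\ref{sec:3}. Section \ref{sec:ob} gives the obstruction for cores without symmetry.

\section{Derivation of the free boundary problem}\label{sec:fb}

We normalize $\sigma_s=1$ and put
$$
\alpha=\sigma_c-1,\qquad \beta=\sigma_m-1,\qquad \gamma=\sigma_c\chi_D+\chi_{\R^d\sm D}.
$$
Admissibility means that $\beta\ne0$ and $\alpha/\beta>1$. Let $H=\{x_1>0\}$. The words even and odd refer to the variable $x_1$, and $\nu$ denotes outward unit normals.

Let $V$ be the space of $\varphi\in L^{2d/(d-2)}(\R^d)$ with $\nabla\varphi\in L^2$, and let
$$
E(\psi,\varphi)=\int\gamma\,\nabla\psi\cdot\nabla\varphi .
$$
If $\sigma_c=\infty$, we require $\nabla\varphi=0$ in $D$ and omit $D$ from the integral. If $\sigma_c=0$, we identify functions which agree outside $D$; note that $\int_D\p_1\varphi=\int_{\p D}\varphi\nu_1$ is still well defined. In each case $(V,E)$ is a Hilbert space.

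Let $\zeta$ be a smooth function which vanishes near $\ol D$ and equals $1$ near infinity. A \emph{potential} is an element $u$ of $x_1\zeta+V$. For a potential, $E(u,\varphi)$ means $\int(\gamma\nabla u-e_1)\cdot\nabla\varphi$. This agrees with the formula above for compactly supported $\varphi$, and it is continuous in $\varphi\in V$.

For a function $0\le\theta\le1$ equal to $1$ near $\ol D$, consider the equation
\begin{equation}\label{weak}
E(u,\varphi)=\beta\int\theta\,\p_1\varphi\qquad\mbox{for all compactly supported }\varphi\in V .
\end{equation}
If $\theta\in L^2$, it has a unique solution among potentials, and it holds for all $\varphi\in V$. If $u=x_1$ a.e.\ outside $\Omega$, then
$$
\int\sigma\nabla u\cdot\nabla\varphi=E(u,\varphi)+\beta\int_{\R^d\sm\Omega}\p_1\varphi=E(u,\varphi)-\beta\int_\Omega\p_1\varphi .
$$
Hence \emph{$\Omega$ is neutral to $e_1$ if and only if the solution of \eqref{weak} with $\theta=\chi_\Omega$ equals $x_1$ a.e.\ outside $\Omega$.} To a potential $u$ we attach $p=(x_1-u)/\beta$. Equation \eqref{weak} gives
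\begin{equation}\label{dam}
\Delta p=-\p_1\theta\qquad\mbox{in }\R^d\sm\ol D,
\end{equation}
so $p$ is locally H\"older continuous there.

We shall use the following theorem of Caffarelli \cite{caf} and Kinderlehrer and Nirenberg \cite{KN}.

\begin{itemize}
\item[(R)] \emph{Let $w\ge0$ solve $\Delta w=\chi_{\{w>0\}}$ near $x_0\in\p\{w>0\}$. Suppose that $w$ vanishes in a truncated open cone with vertex $x_0$. Then, near $x_0$, the set $\{w>0\}$ is one side of a real analytic hypersurface, and $w$ is analytic up to it.}
\end{itemize}

The next lemma reduces neutrality to a sign condition. We write $x=(x_1,x')$ and
$$
\widehat K=\{(tx_1,x'):x\in K,\ |t|\le1\}.
$$

\begin{lemma}\label{lem}
Let $K\supset\ol D$ be compact and $1$-symmetric. Let $\theta\in L^1$ be even, with $0\le\theta\le1$ and $\theta=1$ near $K$. Suppose that the solution of \eqref{weak} satisfies
\begin{equation}\label{sign}
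p\ge0\ \mbox{ in }H\sm K,\qquad \theta=1\ \mbox{ a.e.\ in }\{p>0\}\cap(H\sm K).
\end{equation}
Let $\Omega$ be the largest open set in which $\theta=1$ a.e., and put
$$
w(x)=\int_{|x_1|}^\infty p(t,x')\,dt,\qquad x\notin\widehat K .
$$
Then the following hold.
\begin{itemize}
\item[{\rm(i)}] $\theta=\chi_\Omega$ a.e., $\Omega=\widehat\Omega$, and $\Omega$ is a coating neutral to $e_1$.
\item[{\rm(ii)}] Outside $\widehat K$ we have $\Delta w=\chi_\Omega$, $\Omega=\{w>0\}$, and $p>0$ in $\Omega\cap H$.
\item[{\rm(iii)}] $\p\Omega\cap H$ is real analytic, and $p|_\Omega$ is analytic up to it. On it, $\nu_1>0$ and $\nabla p=-\nu_1\nu$.
\end{itemize}
\end{lemma}

\pf By uniqueness, $p$ is odd. Let $0\le\eta\in C_c^\infty(H\sm K)$ and $\varphi=\eta\min(p/\epsilon,1)$. Since $\nabla\varphi=0$ a.e.\ on $\{p=0\}$, \eqref{sign} gives $\int\theta\p_1\varphi=\int\p_1\varphi=0$. Thus $\int\nabla p\cdot\nabla\varphi=0$, and so
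$$
\int\min(p/\epsilon,1)\,\nabla p\cdot\nabla\eta\le0 .
$$
Letting $\epsilon\to0$ shows that $p$ is subharmonic in $H\sm K$. By \eqref{dam}, $\p_1\theta\le0$ in $H\sm K$, and hence in $H$. It follows that $\Omega=\widehat\Omega\supset\widehat K$.

Let $K\subset\ol{B_R}$. Outside this ball $|p|$ is subharmonic and belongs to $L^{2d/(d-2)}$, so it tends to $0$ at infinity. In $H\sm B_{2R}$ we compare $p$ with a multiple of the decaying harmonic function whose values on $\p B_{2R}$ are $\operatorname{sgn}x_1$. That function is odd, so
\begin{equation}\label{decay}
|p(x)|\le C(d,R)\,\|p\|_{L^1(B_{3R}\sm B_R)}\,|x|^{1-d},\qquad |x|\ge2R .
\end{equation}
Therefore $w$ is well defined, continuous, nonnegative and $O(|x|^{2-d})$. Since $\p_1w=-p$, we have $\p_1(\Delta w-\theta)=0$. Every point outside $\widehat K$ has a neighborhood which can be moved to infinity parallel to $e_1$ without meeting $\widehat K$. As $w\to0$ and $\theta\in L^1$, we obtain $\Delta w=\theta$. In particular $w\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $\theta=0$ a.e.\ on $\{w=0\}$. Also $p=0$ on that set.

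Suppose that $w(x)>0$ and $x_1\ge0$. Then $p(t,x')>0$ for some $t>x_1$, so the segment from $x$ to $(t,x')$ lies in $\Omega$. Since $p$ is harmonic in $\Omega\sm\widehat K$, the strong maximum principle gives $p(x)>0$ if $x_1>0$. Conversely, $w>0$ a.e.\ in $\Omega\sm\widehat K$. So $p$ is positive almost everywhere, and hence everywhere, in $(\Omega\sm\widehat K)\cap H$. Thus $w>0$ throughout $\Omega\sm\widehat K$. This proves (ii) and $\theta=\chi_\Omega$.

If $w(x_0)>0$ and $\ol{B_1(x_0)}$ misses $\widehat K$, the maximum principle for $w-|x-x_0|^2/(2d)$ in $\Omega\cap B_1(x_0)$ gives $\sup_{B_1(x_0)}w\ge1/(2d)$. Since $w\to0$, the set $\Omega$ is bounded, and (i) follows.

For (iii), let $x_0\in\p\Omega\cap H$ and $\ol{B_{2r}(x_0)}\subset H\sm\widehat K$. The points of this closed ball at which $w+|\nabla w|\ge r^2/(2d)$ form a compact subset of $\Omega$, on which $p$ has a positive lower bound. So for large $M$ and all unit vectors $e$,
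$$
h:=Mp+\p_ew-w\ge-\frac{r^2}{2d}\qquad\mbox{in }B_{2r}(x_0).
$$
For $x^*\in\Omega\cap B_r(x_0)$, the function $h+|x-x^*|^2/(2d)$ is harmonic in $\Omega\cap B_r(x^*)$. It is nonnegative on the boundary of this set, because $h=0$ on $\p\Omega$. Hence $h(x^*)\ge0$. Thus $w$ is nonincreasing in $B_r(x_0)$ in all the directions $Me_1-e$, and it vanishes in a cone at $x_0$ with axis $e_1$. Now (R) applies, and $\nu_1>0$. On $\p\Omega$ we have $\nabla w=0$ and $\Delta w=1$, so $\nabla^2w=\nu\otimes\nu$ and $\nabla p=-\nu_1\nu$. \qed

\section{Existence of solutions above a subsolution}\label{sec:ex}

\begin{prop}\label{prop}
Let $D$ be $k$-symmetric and $\beta\ne0$. Let $\ol D\subset K\subset G$, where $K$ is compact, $G$ is bounded and open, and both are $k$-symmetric. Suppose that there is an odd potential $\ul u$ such that $\ul p=(x_1-\ul u)/\beta$ vanishes outside $G$, is nonnegative in $H\sm K$, and
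\begin{equation}\label{sub}
\frac1\beta E(\ul u,\varphi)\ge\int_G\p_1\varphi\qquad\mbox{for all $0\le\varphi\in V$ vanishing outside $H$.}
\end{equation}
Then there is a $k$-symmetric $\theta\ge\chi_G$ which satisfies the hypotheses of Lemma \ref{lem}. Consequently $D$ has a $k$-symmetric $k$-neutral coating $\Omega\supset G$, whose boundary is analytic away from $\{y=0\}$.
\end{prop}

\pf Take $R$ with $\ol G\subset B_R$, and let $n>2R$. The $k$-symmetric functions $\theta$ with $\chi_G\le\theta\le\chi_{B_n}$ form a closed bounded convex set $\mathcal C_n\subset L^2$. For $\theta\in\mathcal C_n$ and $j\le k$, define $p_j$ in the same way as $p=p_1$, with $x_j$ in place of $x_1$. By uniqueness, the vector field $(p_1,\dots,p_k)$ is $O(k)$-equivariant. Hence, outside $\ol D$,
\begin{equation}\label{equi}
P:=\sum_{j\le k}x_jp_j\ \mbox{ is $k$-symmetric},\qquad |y|^2p_j=x_jP .
\end{equation}
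In $H$ the functions $P$ and $p$ have the same sign. The map
$$
\theta\longmapsto\chi_G+\chi_{B_n\sm G}\min(nP^+,1)
$$
sends $\mathcal C_n$ continuously into itself, and it is compact by Rellich's theorem. By Schauder's theorem it has a fixed point, which we denote by $\theta$ for the moment.

\medskip
\noindent{\sl Lower bound.} The function $\ul p-p=(u-\ul u)/\beta$ is an odd element of $V$, so $\varphi=(\ul p-p)^+\chi_H$ belongs to $V$. By \eqref{weak} and \eqref{sub},
$$
E(\varphi,\varphi)\le\int(\theta-\chi_G)\,\p_1\varphi .
$$
At points of $H\sm G$ where $\theta>0$ we have $p>0=\ul p$, and so $\varphi=0$. The right side therefore vanishes, and $p\ge\ul p$ in $H\sm\ol D$.

\medskip
\noindent{\sl Upper bound.} Outside $B_n$ the function $p$ is harmonic and odd, and it is nonnegative in $H$. So $p=c\,x_1|x|^{-d}+O(|x|^{-d})$ with $c\ge0$. Let $\psi$ be smooth, with $\psi=0$ in $B_R$ and $\psi=x_1$ outside $B_{2R}$. Green's formula and \eqref{dam} give
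$$
\int\theta\,\p_1\psi=\int p\,\Delta\psi+\lim_{r\to\infty}\int_{\p B_r}(\psi\,\p_\nu p-p\,\p_\nu\psi)=\int p\,\Delta\psi-c\,|\p B_1| .
$$
Together with the energy estimate for \eqref{weak}, this yields
$$
\int\theta\le C+C\|p\|_{L^2(B_{2R}\sm B_R)}\le C+C\|\theta\|_{L^2}\le C+C\Big(\int\theta\Big)^{1/2},
$$
with constants independent of $n$. Hence the fixed points $\theta_n$ are bounded in $L^1\cap L^\infty$, and their potentials $u_n$ are bounded in $x_1\zeta+V$.

\medskip
\noindent{\sl Passage to the limit.} Along a subsequence, $\theta_n$ converges weakly in $L^2$ to a $k$-symmetric $\theta\in L^1$ with $\chi_G\le\theta\le1$. The potentials converge weakly to the solution of \eqref{weak} for this $\theta$. By \eqref{dam} they converge locally uniformly outside $\ol D$. Thus $p\ge\ul p\ge0$ in $H\sm K$. On a compact subset of $\{p>0\}\cap(H\sm K)$ we have $\theta_n=1$ for large $n$. So \eqref{sign} holds.

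The set $\Omega$ of Lemma \ref{lem} inherits the symmetry of $\theta$. Neutrality to $e_2,\dots,e_k$, and analyticity wherever $y\ne0$, follow by this symmetry. \qed

We record a way to check \eqref{sub}. If $\p D$ and $\p G$ are smooth, and $\ul u$ is piecewise smooth and harmonic in $D$, integration by parts shows that it suffices to have, within $H$,
\begin{align}
\Delta\ul p&\ge0&&\mbox{in }G\sm\ol D,\label{s1}\\
-\p_\nu\ul p|_-&\ge\nu_1&&\mbox{on }\p G,\label{s2}\\
\beta^{-1}\big(\sigma_c\,\p_\nu\ul u|_--\p_\nu\ul u|_+\big)&\ge0&&\mbox{on }\p D.\label{s3}
\end{align}
The subscripts $-$ and $+$ indicate interior and exterior limits. If instead $\ul u$ is a weak solution of $\nabla\cdot\gamma\nabla\ul u=0$ in $G$, smooth up to $\p G$, then only \eqref{s2} is needed, and $\p D$ may be Lipschitz.

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

Let $u_0$ be the potential of the uncoated core, so that $E(u_0,\cdot)=0$. The function $x_1-u_0$ is odd, and it is harmonic outside $\ol D$. By the Kelvin transform and the argument for \eqref{equi}, for large $|x|$ we have
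$$
x_1-u_0=m\,x_1q(x),\qquad q(x)=|x|^{-d}f\big(x/|x|^2\big),
$$
where $f$ is analytic near $0$ and $k$-symmetric, and $f(0)=1$. Here $|\p B_1|\,m$ is the first diagonal entry of the polarization tensor of $D$. This tensor is positive definite for $\sigma_c>1$ and negative definite for $\sigma_c<1$; see \cite{AK}, and \cite{SS} for the extreme conductivities. So $m\ne0$ and $m/\beta>0$.

Fix $R$ such that $\ol D\subset B_R$, and $q>0$ and $x\cdot\nabla q<0$ for $|x|\ge R$. Fix $0<t<\min_{\p B_R}q$ with $|m|t<1$. Put
$$
K=\ol{B_R},\qquad G=K\cup\{|x|>R:\ q>t\},\qquad
\ul u=\begin{cases}u_0/(1-mt)&\mbox{in }G,\\ x_1&\mbox{outside }G.\end{cases}
$$
Then $\ul u$ is a potential which does not depend on $\beta$, and
$$
\ul p=\frac m\beta\,\frac{x_1(q-t)}{1-mt}\qquad\mbox{in }G\sm K .
$$
On the smooth symmetric surface $\p G$ we have $\p_\nu q<0$ and $|\nu_1|\le C|x_1|$. Hence \eqref{s2} holds when $|\beta|$ is small, and Proposition \ref{prop} gives a $k$-symmetric $k$-neutral coating $\Omega\supset G$.

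It remains to study $\p\Omega$ as $\beta\to0$. Since $u-\ul u$ vanishes outside $\Omega$, \eqref{weak} gives $E(u,u-\ul u)=0$. So $u-\ul u$ stays bounded in $V$. By \eqref{weak} again, $u\to u_0$ weakly, and locally uniformly outside $\ol D$. Estimate \eqref{decay}, multiplied by $|\beta|$, now shows that for $|x|>2R$
$$
\frac\beta m\,w\ \longrightarrow\ w_0:=\int_{|x_1|}^\infty\tau\,q(\tau,x')\,d\tau=\frac{|x|^{2-d}}{d-2}+O(|x|^{1-d}).
$$
Since $|\Delta(\beta w)|\le|\beta|$, the convergence holds in $C^1_{\rm loc}$ and $w_0$ is harmonic. In particular its expansion may be differentiated. Choose $r>2R$ so that $w_0$ and $2w_0-x\cdot\nabla w_0$ are positive on $\p B_r$. For small $|\beta|$ and all $b$ in a small ball about $0$, the functions $w$ and
$$
h_b=2w-(x-b)\cdot\nabla w
$$
are then positive on $\p B_r$. As $\Omega=\widehat\Omega$, we have $\ol{B_r}\subset\Omega$. The function $h_b$ is harmonic in $\Omega\sm\ol{B_r}$ and vanishes outside $\Omega$, so $h_b\ge0$ outside $B_r$.

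This means that, outside $B_r$, the quotient $w(x)/|x-b|^2$ is nonincreasing along rays from $b$. Hence $\Omega$ is star-shaped about every such $b$, and $w$ vanishes in a cone at each point of $\p\Omega$. By (R), all of $\p\Omega$ is analytic. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

\subsection{Existence}

We construct a subsolution in a thin layer around $D$. Define a smooth $k$-symmetric function $s$ near $\p D$ as follows. In case (a), let
$$
s=\frac{2F}{|\nabla F|^2},\qquad F=|y|^2-g(z).
$$
In case (b), let $s$ be the signed distance to $\p D$, positive outside. Since $s$ is even, the quotient $b=\p_1s/x_1$ is smooth. In case (a),
\begin{equation}\label{norm}
b=\frac4{|\nabla F|^2}=|\nabla s|^2,\qquad \nu_1=x_1|\nabla s|\qquad\mbox{on }\p D .
\end{equation}
Fix $M>0$ with $M|\nabla s|^2\ge\Delta s+2b$ near $\p D$. For $\lambda>0$ and small $\epsilon>0$, set
$$
K=\ol D,\qquad G=\ol D\cup\{0<s<\epsilon\},\qquad \Psi(s)=\lambda\int_s^\epsilon e^{-Mt}\,dt .
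$$
Let $\ul p$ equal $x_1\Psi(0)$ in $D$, $x_1\Psi(s)$ in $G\sm D$, and $0$ elsewhere. In the layer,
$$
\Delta\ul p=\lambda x_1e^{-Ms}\big(M|\nabla s|^2-\Delta s-2b\big),
$$
so \eqref{s1} holds. Condition \eqref{s2} reads
\begin{equation}\label{outer}
\lambda e^{-M\epsilon}\ge b/|\nabla s|^2\qquad\mbox{on }\{s=\epsilon\}.
\end{equation}

In case (a), by \eqref{norm}, the right side of \eqref{outer} is $1+O(\epsilon)$, and \eqref{s3} reads
$$
\lambda\le\frac\alpha\beta\big(1-\beta\Psi(0)\big).
$$
Fix $\lambda$ with $1<\lambda<\alpha/\beta$. Since $\Psi(0)\le\lambda\epsilon$, both conditions hold for small $\epsilon$.

In case (b), choose $\lambda$ so that $\Psi(0)=1/\beta$. Then $\ul u=0$ in $D$, so $\ul u$ is a potential. Since $\lambda\ge1/(\beta\epsilon)$, \eqref{outer} holds for small $\epsilon$. Condition \eqref{s3} is not needed: the test functions in \eqref{sub} are constant in $D$ and vanish outside $H$, so they vanish in $D$.

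In both cases Proposition \ref{prop} gives the required coating.

\subsection{Uniqueness}

We prove more, namely that only one $1$-symmetric coating is neutral to $e_1$. Let $\Omega$ be such a coating. Its potential $u$ is odd. The function $\varphi=\max(-p,0)\chi_H$ vanishes outside $\Omega$ and belongs to $V$; in case (b) it vanishes in $D$, because $u=0$ there. Hence $E(u,\varphi)=0$. This gives
$$
E(\varphi,\varphi)=-\frac\alpha\beta\int_{\p D}\varphi\,\nu_1\le0\ \mbox{ in case (a)},\qquad E(\varphi,\varphi)=0\ \mbox{ in case (b)}.
$$
So $p\ge0$ in $H\sm\ol D$, and Lemma \ref{lem} applies with $K=\ol D$ and $\theta=\chi_\Omega$. We take $\Omega$ to be the representative given by the lemma.

Let $\tilde\Omega$ be a second such coating, with corresponding $\tilde p$ and $\tilde\theta$. Then $h=(p-\tilde p)^+\chi_H$ belongs to $V$ and has compact support. Let $\eta=\eta(x_1)$ be Lipschitz and nondecreasing, with support in $(0,\infty)$. Testing the difference of the two equations \eqref{weak} with $\eta\min(h/\epsilon,1)$, we obtain
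\begin{equation}\label{kato}
\int\min(h/\epsilon,1)\,\eta'\,\big(\gamma\p_1h+\theta-\tilde\theta\big)
=-\frac1\epsilon\int_{\{0<h<\epsilon\}}\eta\,\big(\gamma|\nabla h|^2+(\theta-\tilde\theta)\p_1h\big).
\end{equation}
On $\{h>0\}$ we have $\theta=1\ge\tilde\theta$. The integrand on the right is nonnegative where $\tilde\theta=1$. Where $\tilde\theta=0$ we have $h=p$, and the integrand equals $\eta(|\nabla p|^2+\p_1p)$ almost everywhere.

These remaining points lie in the compact set $S=(\ol\Omega\sm\tilde\Omega)\cap\operatorname{supp}\eta$, which is contained in $H\sm\widehat K$. By Lemma \ref{lem} (ii) and (iii), $S\cap\{0<p<\epsilon\}$ lies within distance $O(\epsilon)$ of a compact part of $\p\Omega\cap H$, and $|\nabla p|^2+\p_1p=0$ on $\p\Omega\cap H$. So this set has measure $O(\epsilon)$, and the integrand is $O(\epsilon)$ on it. Letting $\epsilon\to0$ in \eqref{kato}, we find $\int\eta'\gamma\,\p_1h\le0$. Therefore
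\begin{equation}\label{flux}
\int_{\{0<x_1<t\}}\gamma\,\p_1h\le0\qquad\mbox{for all }t>0 .
\end{equation}

In case (b), $h=0$ in $D$. So \eqref{flux} says that $\int_{\{x_1=t\}}h\le0$, and $h=0$. In case (a) it says that
\begin{equation}\label{flux2}
\int_{\{x_1=t\}}\gamma h+\alpha\int_{\p D\cap\{0<x_1<t\}}h\,\nu_1\le0 .
\end{equation}
Since $\nu_1>0$ on $\p D\cap H$, this gives $h=0$ if $\alpha>0$.

Suppose that $\alpha<0$. Both potentials solve a homogeneous transmission or Neumann problem near $\p D$, so $h$ is bounded on $\p D$. By \eqref{norm}, the second integral in \eqref{flux2} is $O(t^2)$. Exchanging the two coatings and adding, we get
$$
\int_{\{x_1=t\}}\gamma\,|p-\tilde p|=O(t^2).
$$
Let $N\subset\Omega\cap\tilde\Omega$ be a thin exterior collar of $\p D$. The function $p-\tilde p$ is harmonic in $N$, and the last estimate shows that its Cauchy data vanish on $N\cap\{x_1=0\}$. Every component of $\p D$ meets this plane, because the integral of $\nu_1$ over it is zero. So $p=\tilde p$ in $N$. Then $h=0$ on $\p D$, and \eqref{flux2} gives $h=0$ outside $D$.

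Exchanging the coatings, we conclude in all cases that $p=\tilde p$ outside $D$. By Lemma \ref{lem}, $\Omega=\tilde\Omega$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:3}

Sufficiency is contained in Theorem \ref{thm2}. For necessity, let $\Omega$ be any $k$-neutral coating, and let $u_j$ solve \eqref{cp} with $a=e_j$, $j\le k$. Each $u_j$ equals a constant $c_j$ in $D$. Replacing $x_j$ by $x_j-c_j$ and $u_j$ by $u_j-c_j$, we may assume that ${\bf u}=(u_1,\dots,u_k)$ vanishes in $D$. We also replace $\Omega$ by the largest open set in which $\chi_\Omega=1$ a.e. Then, by continuity, ${\bf u}=y$ at every point outside $\Omega$. By \eqref{dam},
\begin{equation}\label{uj}
\Delta u_j=\beta\,\p_j\chi_\Omega\qquad\mbox{in }\R^d\sm\ol D .
\end{equation}

Let $i,j\le k$. By \eqref{uj}, $\p_iu_j-\p_ju_i$ is harmonic in the connected set $\R^d\sm\ol D$. It vanishes near infinity and in $D$. Hence
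\begin{equation}\label{curl}
\p_iu_j=\p_ju_i\qquad\mbox{a.e.\ in }\R^d .
\end{equation}
Let $A=x_i\p_j-x_j\p_i$ and $\phi=x_iu_j-x_ju_i$. The function $\phi$ belongs to $H^1(\R^d)$, and it vanishes in $D$ and outside $\Omega$. By \eqref{uj} and \eqref{curl}, $\Delta\phi=\beta A\chi_\Omega$ outside $\ol D$. Testing with $\phi$ gives
$$
\int|\nabla\phi|^2=\beta\int_\Omega A\phi=\beta\int_{\R^d}A\phi=0 .
$$
So $\phi=0$ for all $i,j\le k$. Thus ${\bf u}=Uy$ on $\{y\ne0\}$ for a scalar function $U\in H^1_{\rm loc}$. Now \eqref{curl} says that $AU=0$. Since $k\ge2$, $U$ is $k$-symmetric, and ${\bf u}$ is $O(k)$-equivariant.

Let $R\in O(k)$ act on the variable $y$. Then ${\bf u}=0$ in $RD$. Suppose that $RD\not\subset\ol D$. Since ${\bf u}=y$ outside $\Omega$, the open set $RD\sm\ol D$ meets a component $W$ of $\Omega\sm\ol D$. As ${\bf u}$ is harmonic in $W$, it vanishes in $W$. Hence $\p W\sm\ol D\subset\{y=0\}$. But a subspace of codimension at least two cannot separate the bounded set $W$ from infinity in the connected open set $\R^d\sm\ol D$. This contradiction shows that $D$ is $k$-symmetric.

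It follows that $R\Omega$ is a $k$-neutral coating of $D$ with the same ${\bf u}$. The compactly supported function $\chi_{R\Omega}-\chi_\Omega$ vanishes near $\ol D$, and by \eqref{uj} it is independent of $x_1$. So it is zero, and $\Omega$ is $k$-symmetric.

Finally, the translation made above is determined by $D$, since it puts the centroid of $D$ in $\{y=0\}$. Uniqueness therefore follows from Theorem \ref{thm2}. \qed

\section{An obstruction in terms of polarization tensors}\label{sec:ob}

Let $0<\sigma_c<\infty$. Suppose that $\Omega$ is neutral to a unit vector $a$, and let $h$ be a harmonic polynomial with $a\cdot\nabla h=0$. Test \eqref{weak}, written for the direction $a$, with $h$ multiplied by a cutoff function equal to $1$ near $\ol\Omega$. The right side vanishes. So does $\int\nabla v\cdot\nabla h$, where $v=u-a\cdot x$, because $v$ is supported in $\ol\Omega$. What remains is
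\begin{equation}\label{moment}
\int_D\nabla u\cdot\nabla h=0 .
\end{equation}
In the plane this is a single condition. For $d\ge3$ there are infinitely many, and a mirror plane normal to $a$ makes them all hold.

Testing with $v$ gives $E(v,v)=-\alpha\int_Da\cdot\nabla v$, so $v$ is bounded in $V$ independently of $\beta$ and $\Omega$. Suppose now that $D$ has neutral coatings for a sequence $\beta_n\to0$, with unit vectors $a_n$ which we may assume converge to $a$. Passing to the weak limit, and rotating $h$ along with $a_n$, we see that \eqref{moment} holds for the solution $u$ of the \emph{uncoated} problem in the direction $a$.

Here is a core in $\R^3$ for which this fails for every $a$. Take ellipsoids $E_1,E_2$ whose polarization tensors $M_1,M_2$ have no common eigenvector. Take distinct points $c_1,c_2$ such that $c_1-c_2$ is not an eigenvector of $M_1+M_2$, and let
$$
D_\epsilon=(c_1+\epsilon E_1)\cup(c_2+\epsilon E_2).
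$$
For the uncoated solution, the small-volume expansion \cite{AK} gives
$$
\epsilon^{-3}\alpha\int_{D_\epsilon}\nabla u\cdot\nabla h\ \longrightarrow\ M_1a\cdot\nabla h(c_1)+M_2a\cdot\nabla h(c_2)\qquad\mbox{as }\epsilon\to0 .
$$
Both sides are bilinear in $(a,h)$. So if \eqref{moment} held for a sequence $\epsilon\to0$ with unit vectors $a_\epsilon\to a$, the limit would vanish for every harmonic polynomial $h$ with $a\cdot\nabla h=0$.

Linear $h$ show that $a$ is an eigenvector of $M_1+M_2$, so $a$ is not parallel to $c_1-c_2$. Let $a,a',a''$ be an orthonormal basis, and take
$$
h=\operatorname{Re}\big[\mu\,\big((a'+ia'')\cdot(x-c_2)\big)^2\big],\qquad\mu\in\mathbb C .
$$
Then $\nabla h(c_2)=0$, while $\nabla h(c_1)$ is an arbitrary vector orthogonal to $a$. Hence $a$ is an eigenvector of $M_1$, and so also of $M_2$, a contradiction. Thus, for each small $\epsilon$ and all $\sigma_m$ close enough to $\sigma_s$, no coating of $D_\epsilon$ is neutral to any nonzero uniform field.

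We do not know whether the necessity part of Theorem \ref{thm3} holds for finite $\sigma_c$. Identity \eqref{curl} remains true outside the core, but there is no evident reason for $\phi$ to vanish on $\p D$.

\end{document}
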